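# Terai's conjecture on Buchsbaum h-vectors: dimension three, and large h-vectors in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terai conjectured a characterization of the $h$-vectors of $(d-1)$-dimensional Buchsbaum complexes with no reduced homology below degree $d-2$. Murai proved it for $d=3$. We prove it for $d=4$. For every $d$, we also prove it for all vectors with $h_{d-1}$ sufficiently large.

## 1. Introduction

Fix a field $K$. Homology is reduced and has coefficients in $K$, and $\beta_i=\dim\tilde H_i$. A complex is *acyclic* if all $\beta_i$ vanish. A pure complex is *Buchsbaum* if the link of every nonempty face has homology only in its top dimension. Call a $(d-1)$-dimensional complex *good* if it is Buchsbaum and $\beta_i=0$ for $i\le d-3$.

A vector $(1,h_1,\dots,h_m)$ is an *M-vector* if $h_1\ge0$ and $0\le h_{i+1}\le h_i^{\langle i\rangle}$ for $1\le i<m$, where $a^{\langle i\rangle}$ is Macaulay's bound.

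**Conjecture (Terai [Te]).** A vector $(1,h_1,\dots,h_d)\in\mathbb Z^{d+1}$ is the $h$-vector of a good $(d-1)$-dimensional complex if and only if
$$(1,h_1,\dots,h_{d-1})\text{ is an M-vector and }-\tfrac1d h_{d-1}\le h_d\le h_{d-1}^{\langle d-1\rangle}.\tag{T}$$

### Previous results

Terai [Te] proved that (T) is necessary. When $h_d\ge0$, it is sufficient by Stanley's theorem that every M-vector is the $h$-vector of a Cohen–Macaulay complex [St]. The problem is therefore to construct complexes with $h_d<0$. Murai [Mu] settled $d=3$, building on Hanano [Ha] and Terai–Yoshida [TY].

For $d\ge4$, Terai and Yoshida [TY] realized the extremal vector $(1,2,\dots,d,-1)$. Novik and Swartz [NS] gave necessary conditions involving the Betti numbers. Browder and Klee [BK] classified the face numbers of Buchsbaum simplicial *posets*, which need not be complexes. To my knowledge, the conjecture was open for every $d\ge4$.

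### New results

**Theorem A.** Terai's conjecture holds for $d=4$. That is, $(1,h_1,h_2,h_3,h_4)\in\mathbb Z^5$ is the $h$-vector of a connected three-dimensional Buchsbaum complex with $\beta_1=0$ if and only if
$$h_1\ge0,\qquad 0\le h_2\le\binom{h_1+1}2,\qquad 0\le h_3\le h_2^{\langle2\rangle},\qquad -\tfrac14h_3\le h_4\le h_3^{\langle3\rangle}.$$

**Theorem B.** For every $d\ge4$ there is $N_0(d)$, independent of $K$, such that Terai's conjecture holds for all vectors with $h_{d-1}\ge N_0(d)$.

Theorem B has no error term and places no extra condition on the other entries. In particular, it covers the case $dh_d=-h_{d-1}$ with $h_1,\dots,h_{d-2}$ as small as Macaulay's bound allows. We do not prove the full conjecture: for each $d\ge5$, finitely many values of the pair $(h_{d-1},h_d)$ remain.

When $h_d<0$, all our complexes have $\beta_{d-1}=0$. This gives new cases of a conjecture of Terai and Yoshida on $q$-linear resolutions [TY, Conjecture 2.9], whose case $q=d=3$ they proved.

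**Corollary C.** Let $c\ge1$ and $d\ge4$. Assume that $d=4$ or that $c$ is sufficiently large in terms of $d$. Then for every integer $0\le w\le\frac1d\binom{c+d-2}{d-1}$ there is a Buchsbaum Stanley–Reisner ring $K[\Delta]$ of dimension $d$ and codimension $c$ with a $d$-linear resolution and $\beta_{d-2}(\Delta)=w$.

*Proof.* Realize $h_i=\binom{c+i-1}{i}$ for $i<d$ and $h_d=-w$ by a good complex with $\beta_{d-1}=0$. It has a complete $(d-2)$-skeleton on $c+d$ vertices. Hence every nonempty induced subcomplex has homology only in degree $d-2$, and Hochster's formula shows that the resolution is $d$-linear. The Euler characteristic gives $\beta_{d-2}=w$. ∎

## 2. Preliminaries

We write $B+x$ for $B\cup\{x\}$ and $B-x$ for $B\setminus\{x\}$. An *expansion* is the inverse of an elementary collapse, and so preserves homology.

For a $(d-1)$-dimensional complex, $h_0,\dots,h_{d-1}$ depend only on the $(d-2)$-skeleton. If the complex is good, then $h_d=\beta_{d-1}-\beta_{d-2}$. If it is Buchsbaum, then summing Euler characteristics of links gives, as in [Mu, Lemma 2.3],
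$$dh_d+h_{d-1}=\sum_{x\text{ a vertex}}\beta_{d-2}(\operatorname{lk}x).\tag{1}$$

A *shelling step of type $j$*, where $1\le j\le d$, adds a $d$-set $F$ whose new faces are exactly those containing a certain $j$-set $R\subseteq F$. It increases $h_j$ by one and fixes the other entries. If $j<d$, it is a sequence of expansions, and whether it can be performed depends only on the $(d-2)$-skeleton. If $j=d$, it attaches a top-dimensional cell.

Shelling steps preserve goodness. Indeed, the link of a face $\sigma\subseteq F$ is a simplex if $R\subseteq\sigma$, and otherwise it undergoes a shelling step.

## 3. Proof of Theorem A

In this section $d=4$.

### 3.1 Handles

The following is a three-dimensional version of the two-triangle bands used in [Mu]. A *handle* for $\Delta$ consists of four triangles $G_1,\dots,G_4\notin\Delta$ and a tree on $\{1,2,3,4\}$ such that:

- all edges of the $G_i$ lie in $\Delta$;
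- the $G_i$ have no common vertex;
- for each tree edge $ij$, the set $G_i\cup G_j$ has four elements, and its other two triangles lie in $\Delta$.

To *add* the handle is to add these four triangles and three tetrahedra.

**Lemma 1.** Adding a handle preserves goodness and $\beta_3$, and adds $(0,0,0,4,-1)$ to the $h$-vector.

*Proof.* Let $\emptyset\ne\sigma\in\Delta$. Root the tree at a triangle that does not contain $\sigma$. In order of distance from the root, add each $G_i\supseteq\sigma$ together with the tetrahedron joining it to its parent. In $\operatorname{lk}\sigma$ these are expansions. Any remaining tetrahedra containing $\sigma$ attach top-dimensional cells to the link. The new complex is pure, so it is Buchsbaum.

The graph is unchanged, so $\beta_0=\beta_1=0$ still holds. Deleting leaves of the tree one at a time shows that no 3-cycle uses a new tetrahedron. The change in the $h$-vector follows by counting faces. ∎

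### 3.2 A ball and its missing triangles

Let $h$ satisfy (T), with $h_4=-w<0$. Write $h_2=\binom{M+1}2+s$ with $0\le s\le M$. Since $h_3\ge4$, we have $M\ge2$. Also $h_1\ge M$, and $h_1\ge M+1$ if $s>0$.

We use a ball in the boundary of a cyclic polytope, in the spirit of Billera and Lee [BL]. Let $\Gamma(M,s)$ have the facets
$$\{i,i+1,j-1,j\},\qquad j\ge i+3,$$
where $[i,j]\subseteq[1,M+4]$, or $s>0$ and $[i,j]\subseteq[0,s+3]$.

Start from one facet with $j=i+3$, and add the other such facets outwards, by steps of type 1. Then add the rest in order of $j-i$, by steps of type 2 with $R=\{i,j\}$. Thus $\Gamma(M,s)$ is good and acyclic. Its $h$-vector is $(1,M,h_2,0,0)$ if $s=0$ and $(1,M+1,h_2,0,0)$ otherwise.

For $a\le b\le c$, identify the *cell* $(a,b,c)\in\mathbb Z^3$ with the triangle $\{a,b+2,c+4\}$. A triangle of the graph of $\Gamma(M,s)$ is a face exactly when it contains two consecutive integers. So the missing triangles are the cells of
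$$P=\{(a,b,c):1\le a\le b\le c\le M\}\cup\{(0,b,c):0\le b\le c\le s-1\}.$$
Note that $|P|=\binom{M+2}3+\binom{s+1}2=h_2^{\langle2\rangle}\ge h_3\ge4w$.

**It suffices to add $w$ handles.** Suppose this has been done. While cells of $P$ are still missing, choose a missing triangle $\{x<y<z\}$ in $P$ with $y-x$ minimal. Adding $\{x,x+1,y,z\}$ is then a step of type 3. Such steps bring $h_3$ to the required value, and steps of type 1 do the same for $h_1$.

We mainly use two kinds of handles.

*Tiles.* A *tile* is a set of four cells that is connected in the grid $\mathbb Z^3$ and on which no coordinate is constant. Two adjacent cells span a tetrahedron whose other two triangles contain two consecutive integers. A vertex common to all four triangles would occupy the same position in each, and would make a coordinate constant. Hence disjoint tiles in $P$ are handles and can be added in any order.

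*Diagonal handles.* Put $D_i=(i,i,i)$. The other two triangles of $D_i\cup D_{i+2}$ are the cells
$$(i,i,i+2)\quad\text{and}\quad(i,i+2,i+2).\tag{2}$$
So the path $D_i,D_{i+2},D_{i+4},D_{i+6}$ is a handle once the six cells of the form (2) that it needs are present.

### 3.3 Tiling two layers

Let $Z_q=\{(a,b,c):1\le a\le b\le c,\ c\in\{q-1,q\}\}$.

**Lemma 2.** If $q$ is even, then $Z_q$ has a partition into tiles, one of which is
$$\{D_{q-1},\ (q-1,q-1,q),\ (q-1,q,q),\ D_q\}.$$
If $q$ is odd and $q\ne3$, then $Z_q-D_q$ has a partition into tiles.

*Proof.* Project to *positions* $(a,b)$, with column $a$ and row $b$. A position carries two cells if $b<q$, and one cell if $b=q$. The following sets of positions can be tiled.

- (α) Two adjacent positions of row $q$, with a position of row $q-1$ adjacent to one of them. This is one tile.
- (β) Two adjacent positions of row $b\le q-2$, with one position in each of the rows $b-1$ and $b+1$, within the same two columns. One tile consists of the cells in row $b-1$ and the lower cells in row $b$. The other cells form the second tile.
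- (γ) A $2\times2$ square avoiding row $q$. Its cells form a cube, which splits into the closed neighbourhoods of two opposite corners.

Let $a\le b\le q-1$ be odd. In columns $a,a+1$, successive pieces (β) cover all rows below $b$ and leave exactly one position of row $b$ uncovered. If $b>a$, either position can be left.

For even $q$, do this with $b=q-1$ and $a=1,3,\dots,q-1$. Finish each pair of columns with a piece (α). The last such piece is the stated tile.

For odd $q\ge5$, do it with $b=q-2$ and $a=1,3$, leaving $(2,q-2)$ and $(3,q-2)$. The square $\{2,3\}\times\{q-2,q-1\}$ and two pieces (α) finish the first four columns. What remains is a translate of $Z_{q-4}$. So it suffices to treat $q=1$, which is trivial, and $q=7$.

For $q=7$, write $ab$ for $(a,b)$ and use the pieces
$$\{11,12,22,13\},\quad\{23,33,24,34\},\quad\{14,15,25,16\},$$
$$\{35,44,45,55\},\quad\{26,17,27\},\quad\{36,37,47\}.$$
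The fourth is of type (β) with rows and columns interchanged. The remaining cells form the two tiles
$$\{(5,7,7),(5,6,7),(4,6,7),(4,6,6)\},\qquad\{(6,7,7),(6,6,7),(6,6,6),(5,6,6)\}.\qquad∎$$

The exception $q=3$ is handled by the following complex.

**Lemma 3.** There is a good complex on $[7]$ with $h=(1,3,6,8,-2)$ and $\beta_3=0$ that contains all triangles except $D_1$ and $D_3$.

*Proof.* In this proof, strings denote sets of vertices. The ball $\Gamma(2,0)$ on $[6]$ misses exactly the triangles $135,136,146,246$. Add $1237,1267,1567,4567$, by steps of types $1,2,2,2$. Then add the two handles given by the paths
$$135,\ 357,\ 257,\ 247\qquad\text{and}\qquad136,\ 367,\ 347,\ 147.$$
Only $146$ and $246$ remain missing. They share an edge, so a relabelling turns them into $D_1=135$ and $D_3=357$. ∎

### 3.4 Packing the handles

Since $Z_2\subseteq P$ is a tile, we may assume $w\ge2$. We add handles until at most three cells of $P$ are missing, apart from one subcase treated directly. As $4w\le|P|$, we can stop this process after exactly $w$ handles.

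Group the cells of $P$ by their last coordinate into pairs of layers $\{c-1,c\}$, with $c\equiv M\pmod2$. Such a pair is:

- the translate $Z_{c+1}-(1,1,1)$, if $c<s$;
- $Z_c$, if $c>s$;
- $X_s=Z_s\cup\{(0,b,s-1):0\le b\le s-1\}$, if $c=s\ge1$.

At most one pair is a copy of $Z_3$. If there is one, replace the part of $\Gamma(M,s)$ on the corresponding seven consecutive vertices by the complex of Lemma 3, translated if necessary. The other facets of $\Gamma(M,s)$ can still be added by the same steps of types 1 and 2. The effect on the $h$-vector and the 2-skeleton is that of two handles covering the copy of $Z_3-D_3$. We count these as the first two handles. This replacement is not made in Case 6 below.

Tile all other pairs with $c\ne s$ by Lemma 2.

Next consider $X_s$ for $s\ge2$. The grid isometry
$$(a,b,c)\mapsto(s-1-b,\ s-1-a,\ 2s-2-c)$$
maps its cells with $b\le s-2$ onto $Z_{s-1}$. By Lemma 2, these cells can all be tiled if $s$ is odd. If $s\ne4$ is even, they can be tiled apart from $E=(0,0,s-1)$.

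Put $A_i=(i,s-1,s-1)$, $B_i=(i,s-1,s)$ and $C_i=(i,s,s)$. The other $3s-1$ cells of $X_s$ are
$$A_0,\ C_1,B_1,A_1,\ C_2,B_2,A_2,\ \dots,\ C_{s-1},B_{s-1},A_{s-1},\ C_s.\tag{3}$$
Any four consecutive terms of (3) form a tile. The last two terms are $D_{s-1}$ and $D_s$.

Write $D[i,j]$ for the possibly empty run $D_i,D_{i+2},\dots,D_j$. In Cases 2–7 we have $s\ge1$ and $s\equiv M\pmod2$.

**Case 1: $X_s$ does not occur.** The uncovered cells are $D[0,s-1]$ if $M$ is even, and $D[s+1,M]$ if $M$ is odd.

**Case 2: $s\equiv3\pmod4$.** Tile (3) completely. The uncovered cells are $D[s+2,M]$.

**Case 3: $s\equiv2\pmod4$.** Tile (3) from the left. The uncovered cells are $E$ and the run $D[0,s]$, which has even length.

**Case 4: $s\equiv1\pmod4$ and $s\ge5$.** Tile (3) from the left, leaving $D_{s-1}$ and $D_s$. In the pair with $c=s-2$, omit the distinguished tile of Lemma 2. After adding all other tiles, add the path
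$$D_{s-1},\ D_{s-3},\ (s-3,s-3,s-2),\ (s-3,s-2,s-2).$$
It is a handle, because its end triangles are disjoint and the cells (2) with $i=s-3$ are present. The uncovered cells are $D[s-2,M]$.

**Case 5: $s\equiv0\pmod4$ and $s\ge8$.** Use the tile $\{C_1,C_2,B_2,A_2\}$, and tile (3) from $C_3$ to the end. After adding all tiles, add the path $E,A_0,A_1,B_1$. Its end triangles are disjoint. The other triangles of $E\cup A_0$ are $(0,0,s-3)$ and $A_2$, which are present. So this path is a handle. The uncovered cells are $D[0,s-2]$.

In Cases 1–5, cut the run into groups of four consecutive terms. The cells (2) that these groups need are present, so the groups are diagonal handles. At most three cells remain. In Case 3 this count includes $E$, since the run leaves zero or two cells.

**Case 6: $s=4$.** Write $abc$ for the cell $(a,b,c)$. In the layers $c\le4$, use the seven tiles
$$\{000,001,011,111\},\quad\{003,002,012,112\},\quad\{013,023,022,122\},\quad\{123,223,233,222\},$$
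$$\{113,114,124,224\},\quad\{133,134,144,244\},\quad\{333,334,344,444\}.$$
The higher pairs are tiled completely, since $M$ is even. Only $033$ and $234$ remain.

**Case 7: $s=1$.** The uncovered cells are $D_0$ and $D[1,M]$. Add diagonal handles from the top of the run. This produces $w$ handles, unless $D_1,D_3,D_5$ remain and $4w=h_3=|P|$.

In that subcase, perform the same construction starting from $\Gamma(M,0)$. Add the tetrahedra $\{0,1,2,5\}$ and $\{0,2,3,5\}$, by steps of types 1 and 2. Then add the handle given by the path
$$\{0,1,3\},\ \{1,3,5\},\ \{3,5,7\},\ \{5,7,9\}.$$
Now $h_2,h_3,h_4$ have the required values, and steps of type 1 adjust $h_1$.

All the steps used preserve $\beta_3=0$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Fix $d\ge4$ and put $r=d-1$.

### 4.1 Reduction to acyclic links

**Lemma 4.** Let $\Delta$ be a $(d-1)$-dimensional complex with the same $(d-2)$-skeleton as a $(d-1)$-dimensional Cohen–Macaulay complex $\Sigma$. If all vertex links of $\Delta$ are acyclic, then $\Delta$ is good, $\beta_{d-1}(\Delta)=0$, and $h_d(\Delta)=-h_{d-1}(\Sigma)/d$.

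*Proof.* Let $\sigma$ be a face with $j=|\sigma|\le r$. The common skeleton gives $\tilde H_i(\operatorname{lk}\sigma)=0$ for $i<r-j-1$. We show by induction on $j\ge1$ that $\tilde H_{r-j-1}(\operatorname{lk}\sigma)=0$. For $j=r$, this statement gives purity.

The case $j=1$ is assumed. For $j>1$, take $y\in\sigma$ and put $L=\operatorname{lk}(\sigma-y)$. There is an exact sequence
$$\tilde H_{r-j}(L)\to\tilde H_{r-j-1}(\operatorname{lk}\sigma)\to\tilde H_{r-j-1}(L\setminus y)\to\tilde H_{r-j-1}(L).$$
The third group depends only on the common skeleton, and it vanishes by the same sequence for $\Sigma$. The first group vanishes by induction. Hence $\Delta$ is good.

A nonzero $(d-1)$-cycle would give a nonzero cycle in a vertex link, so $\beta_{d-1}=0$. The last assertion follows from (1). ∎

Order the sets $F=\{f_1<f_2<\cdots\}$ of positive integers of a fixed size componentwise. A finite down-set in this order is a *shifted* family. Every linear extension of a shifted family is a shelling, with $R(F)=\{f_i:f_i>i\}$. Indeed, $F$ is the smallest set containing $R(F)$, while for $x\in R(F)$ the set $F-x$ lies in a smaller member.

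For $N\ge1$, let $\Sigma_{j,N}$ be generated by the smallest shifted family containing the sets $\{1\}\cup R$, where $R$ runs over the first $N$ $j$-subsets of $\{3,4,\dots\}$ in colex order. It is a shellable cone of dimension $j$ with $h_j=N$. The complex $\Sigma_{0,1}$ is a point.

For $j\ge1$, write
$$N=\binom{n-2}{j}+N',\qquad0<N'\le\binom{n-2}{j-1}.\tag{4}$$
By the definition of colex order, $\Sigma_{j,N}$ has vertex set $[n+1]$ and contains all $j$-subsets of $[n]$, and the link of $n+1$ is $\Sigma_{j-1,N'}$.

**Proposition 5.** There is $w_0=w_0(d)$ such that, for every $w\ge w_0$, some $(d-1)$-dimensional complex has the same $(d-2)$-skeleton as $\Sigma_{r,dw}$ and has all its vertex links acyclic.

*Proof of Theorem B from Proposition 5.* Put $N_0=dw_0$. Let $h$ satisfy (T), with $h_d<0$ and $h_r\ge N_0$. Put $w=\max(-h_d,w_0)$, so that $dw\le h_r$.

Identify a $d$-set $F$ with the monomial $\prod_i x_{f_i-i}$, where $x_0=1$. Its degree is $|R(F)|$. By Macaulay's theorem, the first $h_i$ monomials of each degree $i\le r$, in colex order, form a set closed under division. This set is also closed under lowering indices. It therefore gives a shifted complex $\Sigma'\supseteq\Sigma_{r,dw}$ with $h$-vector $(1,h_1,\dots,h_r,0)$.

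The complex $\Sigma'$ arises from $\Sigma_{r,dw}$ by shelling steps of types at most $r$. Apply the same steps to the complex of Proposition 5. By Lemma 4, the result is good, with $h$-vector $(1,h_1,\dots,h_r,-w)$ and $\beta_{d-1}=0$.

This complex has the same $(d-2)$-skeleton as the acyclic complex $\Sigma'$. So the boundaries of the facets of $\Sigma'$ span its $w$-dimensional group $\tilde H_{d-2}$. Add $w+h_d$ such facets whose boundary classes are independent. These are steps of type $d$. They give the $h$-vector $h$ and keep $\beta_{d-1}=0$. ∎

It remains to prove Proposition 5.

### 4.2 A sparse link for the last vertex

**Lemma 6.** For each $\Sigma_{j,N}$ there is an acyclic $j$-dimensional Cohen–Macaulay complex $T$ with the same $(j-1)$-skeleton, in which every $j$-set lies in $O_j(\log(\nu+1))$ facets. Here $\nu$ is the number of vertices.

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Define $n,N'$ by (4).

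For $j+2\le u\le n$, the complex $\Sigma_{j-1,\binom{u-3}{j-1}}$ is generated by the $j$-subsets of $[u-1]$ that contain 1. Let $T_u$ be its inductive replacement, relabelled by a uniformly random permutation of $[u-1]$, independently for each $u$. Let $T_{n+1}$ be the replacement of $\Sigma_{j-1,N'}$, not relabelled.

Start with the simplex on $[j+1]$, and attach the cones $u*T_u$ for $u=j+2,\dots,n+1$. Before step $u$, all $j$-subsets of $[u-1]$ are present. So each cone is attached along its whole base, which is acyclic, Cohen–Macaulay and of codimension one. By Mayer–Vietoris, the resulting complex $T$ is acyclic and Cohen–Macaulay. It has the required skeleton.

For $u\le n$, the Euler characteristic shows that $T_u$ has $\binom{u-2}{j-1}$ facets. A given $j$-set $B\subseteq[u-1]$ is therefore a facet of $T_u$ with probability $j/(u-1)$. By Chernoff's inequality and a union bound, we can choose the permutations so that every $B$ is a facet of $O_j(\log n)$ of the complexes $T_u$. This bounds the number of facets containing $B$ whose largest vertex is outside $B$. The facets whose largest vertex is in $B$ are bounded by induction. ∎

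### 4.3 Plan of the construction

Define $n,N'$ by (4), with $j=r$ and $N=dw$, and put $v=n+1$. Asymptotic notation refers to $n\to\infty$, with constants depending only on $d$.

Take $T$ from Lemma 6 for $\Sigma_{r-1,N'}$, and let $\mathcal T\subseteq\binom{[n]}r$ be its set of facets. Then
$$\text{every $(r-1)$-set lies in $O(\log n)$ members of $\mathcal T$.}\tag{5}$$

For each vertex $x$ of $T$, choose a set $W_x$ of facets of $\operatorname{lk}_Tx$ whose deletion, keeping their proper faces, leaves an acyclic complex. This is possible because the link has only top homology. Put $W_x=\emptyset$ for the other $x\in[n]$. Formula (1), applied to $T$, gives
$$\sum_x|W_x|=N'.\tag{6}$$

For $\mathcal H\subseteq\binom{[n]}r$, write $\mathcal H_x=\{G-x:x\in G\in\mathcal H\}$. We shall choose a family $\mathcal B$ with
$$\mathcal T\subseteq\mathcal B\subseteq\binom{[n]}r,\qquad|\mathcal B|=\binom{n-1}{r-1}+w.\tag{7}$$
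To each $G\in\binom{[n]}r\setminus\mathcal B$ we shall assign an *apex* $a(G)\in[n]\setminus G$, such that all $r$-subsets of $G+a(G)$ other than $G$ lie in $\mathcal B$.

The complex $\Delta$ will consist of all subsets of $[n]$ of size at most $r$, the cone $v*T$, and the sets $G+a(G)$. It has the required skeleton, and $\operatorname{lk}_\Delta v=T$ is acyclic.

Each $G\in\binom{[n]}r\setminus\mathcal B$ lies in exactly one facet of $\Delta$. For $x\in[n]$, we can therefore collapse the pairs $(G-x,\ G-x+a(G))$ with $x\in G$ in $\operatorname{lk}_\Delta x$. What remains is
$$Q_x=\binom{[n]-x}{\le r-2}\ \cup\ \mathcal B_x\ \cup\ a^{-1}(x)\ \cup\ (v*\operatorname{lk}_Tx),\tag{8}$$
where the last term is omitted if $x$ is not a vertex of $T$. Thus the choice of an apex matters only in the link of that apex. We must make every $Q_x$ acyclic.

The binomial identity $d\binom{n-1}{r-1}+\binom{n-2}r=\binom nr+n\binom{n-2}{r-2}$, together with (4) and (7), gives
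$$\binom nr-|\mathcal B|=r|\mathcal B|-n\binom{n-2}{r-2}-N'.\tag{9}$$
This will ensure that the number of available sets is exactly the number needed.

### 4.4 A random colouring

Greedily choose a set $I\subseteq[1,n/2)$ of $k=\lfloor n^{1/4}\rfloor$ integers whose nonzero differences are distinct. Put $U_x=x+I$, reduced modulo $n$ into $[n]$. Then $x\notin U_x$, each vertex lies in exactly $k$ of the sets $U_x$, and each pair of vertices lies in at most one.

Put $\tau=1/\log n$ and $p=\tau^2$. Colour the members of $\binom{[n]}r\setminus\mathcal T$ independently, with the following probabilities.

| colour | $\mathcal S$ | $\mathcal A$ | $\mathcal A'$ | $\mathcal C^0$ | $\mathcal C^1$ | $\mathcal L$ | $\mathcal F$ |
|---|---|---|---|---|---|---|---|
| probability | $p$ | $\tau$ | $\tau$ | $\frac1d-\tau$ | $2\tau$ | $\frac14$ | the rest, at least $\frac13$ |

Each $G\in\mathcal A$ also picks a uniformly random pair of its elements, and *belongs to $x$* if that pair lies in $U_x$. So $G$ belongs to at most one vertex. Each $G\in\mathcal L$ picks a uniformly random $(r-1)$-subset $\pi(G)$.

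For an $(r-1)$-set $B\subseteq[n]$, put
$$X_B^0=\{x:B+x\in\mathcal C^0\},\qquad Y_B^0=\{y:B+y\in\mathcal L,\ \pi(B+y)=B\}.$$
Let $H_B$ be the graph on $[n]\setminus B$ in which $x$ and $y$ are adjacent if $B-b+x+y\in\mathcal S$ for all $b\in B$. Put $\delta=p^{r-1}n/(8d)$. Define constants by $m_0=1$ and $m_j=j(m_{j-1}+1)+1$.

**Lemma 7.** With probability tending to 1, all of the following hold.

**(P1)** For each colour, of probability $\theta$ say, every $(r-1)$-set $B$ lies in $\theta n+O(n^{2/3})$ sets of that colour. Also $|Y_B^0|=n/(4r)+O(n^{2/3})$.

**(P2)** For every $x$ and every $V\subseteq[n]-x$ with $|V|\le m_{r-1}$, there is $u\in U_x\setminus V$ such that:

- $A+u+x\in\mathcal S$ for every $(r-2)$-set $A\subseteq V$;
- $B+u$ belongs to $x$ for every $(r-1)$-set $B\subseteq V$ that meets $U_x$.

**(P3)** For every $x$ and every $(r-1)$-set $B$ disjoint from $U_x\cup\{x\}$, at least $k\tau p^{r-1}/2$ vertices $u\in U_x$ satisfy $B+u\in\mathcal A'$ and $xu\in H_B$. For every $r$-set $G$ and every $u\in G$, at most $2kp^r$ vertices $x\notin G$ satisfy $u\in U_x$ and $G-g+x\in\mathcal S$ for all $g\in G$.

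**(P4)** For every partition of $\binom{[n]}{r-1}$ into two parts, the smaller of size $t$, at least $nt/(6r^2)$ members of $\mathcal F$ contain a set from each part.

**(P5)** In every $H_B$, each vertex has at least $\delta$ neighbours in each of $X_B^0$ and $Y_B^0$. Any two disjoint vertex sets of size at least $\delta$ are joined by an edge.

*Proof.* Consider (P1), (P2), (P3) and the first part of (P5). Each counts the values of one vertex for which boundedly many $r$-sets receive prescribed colours and choices. Different values of this vertex involve disjoint collections of $r$-sets, so the events are independent. By (5), only $O(\log n)$ values involve a member of $\mathcal T$. For each other value, the probability is at least $(\log n)^{-O(1)}$. Every mean is thus at least $n^{1/4-o(1)}$. Chernoff's inequality and a union bound over $n^{O(1)}$ statements prove these assertions.

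For the second part of (P5), fix $B$ and two disjoint sets of size $\lceil\delta\rceil$. By (5), at least $\delta^2/2$ pairs between them are edges independently with probability $p^{r-1}$. So the total failure probability is at most $n^r4^n\exp(-p^{r-1}\delta^2/2)=o(1)$.

For (P4), consider the Johnson graph on $\binom{[n]}{r-1}$, in which two sets are adjacent if their union has $r$ elements. Its Laplacian eigenvalues are $i(n+1-i)$ for $0\le i\le r-1$ (see [BH]), so its spectral gap is $n$. Hence at least $nt/2$ edges cross the partition. An $r$-set accounts for at most $r^2/4$ crossing edges, so at least $2nt/r^2$ of the $r$-sets contain a set from each part. By (5), only $O(t\log n)$ of these lie in $\mathcal T$. By Chernoff's inequality, (P4) fails for this partition with probability at most $\exp(-nt/(24r^2))$. There are at most $n^{rt}$ partitions for each $t\ge1$, and the sum over $t$ is $o(1)$. ∎

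Fix an outcome satisfying (P1)–(P5). The size required in (7) is $(\frac1d+O(\frac1n))\binom nr$. By (P1), we can choose $\mathcal C$ with
$$\mathcal T\cup\mathcal C^0\subseteq\mathcal C\subseteq\mathcal T\cup\mathcal C^0\cup\mathcal C^1$$
so that $\mathcal B=\mathcal S\sqcup\mathcal C$ satisfies (7). We now assign the apexes and build the complexes $Q_x$.

### 4.5 Assigning the apexes

**Step 1: members of $\mathcal S_x$ that meet $U_x$.** Let $J_x$ be the complex on $[n]-x$ consisting of:

- all sets of size at most $r-2$;
- the members of $\mathcal S_x$ that meet $U_x$;
- the $r$-sets that belong to $x$ and have all their $(r-1)$-subsets of the preceding kind.

We claim that $\tilde H_i(J_x)=0$ for $i\le r-2$. The argument is the coning argument for ample and conic complexes [EFM, Ba].

For oriented faces $\sigma$ of size $j\le r-1$, we construct chains $\phi(\sigma)$, supported on at most $m_j$ vertices, such that
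$$\partial\phi(\sigma)=\sigma-\phi(\partial\sigma).$$
Let $\phi(\emptyset)$ be a vertex. Inductively, $z=\sigma-\phi(\partial\sigma)$ is a cycle supported on a set $V$ of fewer than $m_j$ vertices. By (P2), there is $u\notin V$ such that the cone $u*z$ is a chain of $J_x$. Put $\phi(\sigma)=u*z$. Every cycle $z$ of degree at most $r-2$ now equals $\partial\phi(z)$, which proves the claim.

Keep only a set of $r$-element faces of $J_x$ whose boundaries form a basis of the $(r-2)$-cycles, and give them the apex $x$. The resulting complex is acyclic. No set receives two apexes, since each set belongs to at most one vertex.

**Step 2: the other members of $\mathcal S_x$.** Form a bipartite graph. One side consists of the pairs $(x,B)$ with $B\in\mathcal S_x$ and $B\cap U_x=\emptyset$. The other side is $\mathcal A'$. Join $(x,B)$ to $B+u\in\mathcal A'$ whenever $u\in U_x$ and $xu\in H_B$.

By (P3), degrees on the first side are at least $k\tau p^{r-1}/2$, and degrees on the second side are at most $2rkp^r$. Since $p=o(\tau)$, Hall's theorem gives a matching that covers the first side.

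If $(x,B)$ is matched to $B+u$, put $a(B+u)=x$. The $(r-1)$-subsets of $B+u$ other than $B$ lie in $\mathcal S_x$ and meet $U_x$. So adding $B$ and $B+u$ is an expansion.

For each $x$, we now have an acyclic complex on $[n]-x$ that contains all sets of size at most $r-2$, and whose $(r-1)$-sets are exactly $\mathcal S_x$. By its Euler characteristic, it has $|\mathcal S_x|-\binom{n-2}{r-2}$ faces of size $r$. Hence the number of sets that have received an apex is
$$r|\mathcal S|-n\binom{n-2}{r-2}.\tag{10}$$

**Step 3: distributing the remaining sets.** Let $\mathcal E$ consist of the members of $\binom{[n]}r\setminus\mathcal B$ that have no apex yet. For each $(r-1)$-set $B$, put
$$X_B=\{x:B\in\mathcal C_x\setminus W_x\}\supseteq X_B^0.$$
By (6), (9) and (10),
$$\sum_B|X_B|=r|\mathcal C|-N'=|\mathcal E|.\tag{11}$$
We extend $\pi$ from $\mathcal L$ to $\mathcal E$ so that $\pi(G)\subset G$ and $|\pi^{-1}(B)|=|X_B|$ for all $B$.

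Put $\mathcal E'=\mathcal E\setminus\mathcal L\supseteq\mathcal F$ and $\mu(B)=|X_B|-|Y_B^0|$. Let $e(B)$ be the number of members of $\mathcal E'$ containing $B$. Steps 1 and 2 used only sets from $\mathcal A\cup\mathcal A'$. So (P1) and (5) give, uniformly in $B$,
$$\mu(B)=\Big(\frac1d-\frac1{4r}+o(1)\Big)n>0,\qquad e(B)=\Big(\frac rd-\frac14+o(1)\Big)n.$$
Thus $\mu(B)-e(B)/r=o(n)$. By (11), these differences sum to zero.

Let $\mathcal U\subseteq\binom{[n]}{r-1}$, and let $t$ be the smaller of the sizes of $\mathcal U$ and its complement. The preceding two facts give
$$\sum_{B\in\mathcal U}\mu(B)\le\frac1r\sum_{B\in\mathcal U}e(B)+o(n)\,t.$$
A member of $\mathcal E'$ containing exactly $i$ sets of $\mathcal U$ contributes $i/r$ to $\frac1r\sum_{B\in\mathcal U}e(B)$. By (P4), the number of members of $\mathcal E'$ that contain a set of $\mathcal U$ is therefore at least
$$\frac1r\sum_{B\in\mathcal U}e(B)+\frac{nt}{6r^3}\ \ge\ \sum_{B\in\mathcal U}\mu(B).$$
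Hall's theorem, applied with $\mu(B)$ copies of each $B$, assigns $\mu(B)$ supersets to each $B$, all distinct. Since $\sum_B\mu(B)=|\mathcal E'|$, every member of $\mathcal E'$ is used. This defines the extension of $\pi$.

**Step 4: members of $\mathcal C_x\setminus W_x$.** Put $Y_B=\{y:\pi(B+y)=B\}\supseteq Y_B^0$. The sets $X_B$ and $Y_B$ are disjoint and have equal size. We claim that $H_B$ contains a perfect matching between them.

If not, some $Z\subseteq X_B$ has fewer than $|Z|$ neighbours in $Y_B$. By (P5), $|Z|>\delta$. Let $Z'$ be the set of vertices of $Y_B$ with no neighbour in $Z$. Then $|Z'|>|X_B\setminus Z|$. A vertex of $Z'$ has at least $\delta$ neighbours in $X_B\setminus Z$, so $|Z'|>\delta$. There is no edge between $Z$ and $Z'$, which contradicts (P5).

If $x\in X_B$ is matched to $y\in Y_B$, put $a(B+y)=x$. Every member of $\binom{[n]}r\setminus\mathcal B$ now has exactly one apex, and the condition on apexes in §4.3 holds.

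For each $x$ and each $B\in\mathcal C_x\setminus W_x$, we have chosen exactly one set $B+y$, whose other $(r-1)$-subsets lie in $\mathcal S_x$. Adding all these pairs to the complex from Step 2 is a sequence of expansions. Hence
$$Q'_x=\binom{[n]-x}{\le r-2}\ \cup\ (\mathcal B_x\setminus W_x)\ \cup\ a^{-1}(x)$$
is acyclic.

**Step 5: the cone.** If $x$ is not a vertex of $T$, then $Q_x=Q'_x$. Otherwise, (8) gives $Q_x=Q'_x\cup(v*\operatorname{lk}_Tx)$. Both pieces are acyclic. Their intersection is $\operatorname{lk}_Tx$ with the facets $W_x$ deleted, which is acyclic by the choice of $W_x$. By Mayer–Vietoris, $Q_x$ is acyclic.

So every vertex link of $\Delta$ is acyclic. None of the lower bounds required on $n$ depends on $K$. This proves Proposition 5 and Theorem B. ∎
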